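# Same encoders, new decoder: a short proof of the Kuzuoka–Watanabe dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuzuoka and Watanabe proved that computing a totally sensitive function of a smooth source requires the same rates as reproducing the source. They also proved that total sensitivity is necessary for this among symbol-wise functions. We give a short, self-contained proof of both statements. The first follows from one resampling step, in a stronger form: any encoders that allow the function to be computed with error ε already allow the source to be recovered with error Cε, where C does not depend on the block length.

## 1. The theorem

Let $\mathcal X,\mathcal Y$ be finite alphabets. A *source* is a sequence of distributions $P_n$ on $\mathcal X^n\times\mathcal Y^n$, with no stationarity or consistency assumed. We want to compute functions $f_n$ on $\mathcal X^n\times\mathcal Y^n$. When $n$ is fixed we drop the subscript and write $(X,Y)\sim P$ for the pair of blocks. Logarithms are base 2.

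A *code* consists of two encoders $\varphi_1(x),\varphi_2(y)$, each with a prefix-free set of binary codewords, and a decoder $\psi$. Its *error* is
$$\Pr\{\psi(\varphi_1(X),\varphi_2(Y))\ne f(X,Y)\}.$$
The region $\mathcal R^{\rm vl}(f)$ consists of the pairs $(R_1,R_2)$ for which some sequence of codes has error tending to $0$ and $\limsup_n \frac1n\mathbb E|\varphi_j|\le R_j$ for $j=1,2$. Allowing only fixed-length encoders gives $\mathcal R^{\rm fl}(f)$. The *Slepian–Wolf regions* $\mathcal R^{\rm vl}_{\rm SW}$ and $\mathcal R^{\rm fl}_{\rm SW}$ are those of the identity function $f_n(x,y)=(x,y)$.

The following definitions are from [1, 5].

- $P$ is *$q$-smooth in $y$* if $P(x,\hat y)\ge qP(x,y)$ whenever $y$ and $\hat y$ differ in one coordinate. Smoothness in $x$ is defined symmetrically. A source is *smooth* if, for one $q\in(0,1)$, every $P_n$ is $q$-smooth in both $x$ and $y$.
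- $f$ is *sensitive given $y$* if, whenever $x_i\ne x'_i$ and $f(x,y)=f(x',y)$, some $\hat y$ differing from $y$ only in coordinate $i$ has $f(x,\hat y)\ne f(x',\hat y)$. Sensitivity given $x$ is defined symmetrically.
- $f$ is *jointly sensitive* if $f(x,y)=f(x',y')$ implies $x=x'$ or $y=y'$.
- $f$ is *totally sensitive* if it has all three sensitivity properties. A sequence $(f_n)$ is totally sensitive if every $f_n$ is.
- $(f_n)$ is *symbol-wise* if $f_n(x,y)=(f_1(x_i,y_i))_{i=1}^n$ for all $n$.

**Main Theorem** (Kuzuoka–Watanabe [5, Theorems 1–4]).

**(i)** *If the source is smooth and $(f_n)$ is totally sensitive, then $\mathcal R^{\rm fl}(f)=\mathcal R^{\rm fl}_{\rm SW}$ and $\mathcal R^{\rm vl}(f)=\mathcal R^{\rm vl}_{\rm SW}$.*

**(ii)** *If $(f_n)$ is symbol-wise and not totally sensitive, then both equalities fail for some smooth source.*

## 2. Previous proofs and what is new

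Ahlswede and Csiszár [1] proved the analogue of (i) for positive i.i.d. sources when the decoder knows $Y$. El Gamal [2] simplified their proof. Han and Kobayashi [3] classified symbol-wise functions for positive i.i.d. sources.

The proof of (i) in [5] extends El Gamal's argument. It sorts each decoding set by probability, greedily pairs words that are far apart, and charges these pairs to nearby errors. Hamming-ball estimates and Kraft's inequality then give three information-spectrum bounds. Finally, it builds new encoders by random binning with adaptive lengths. Part (ii) is deduced from [3].

Kuzuoka and Watanabe [6] later gave a simpler argument for "informative" functions when the decoder knows $Y$. It estimates each letter of $X$ by perturbing $Y$, then corrects the remaining errors with an extra message. It covers a subclass of the sensitive functions. Watanabe [7] extended that method to several encoders and recovered (i) for symbol-wise functions and fixed-length codes. The only proof of (i) in full generality that I know is the original one.

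We deduce (i) from the following inequality, which to my knowledge is new even for i.i.d. sources.

**Theorem 1.** *Fix $n$. Let $P$ be $q$-smooth in $x$ and in $y$, and let $f$ be totally sensitive. Let $\varphi_1,\varphi_2$ be arbitrary maps on $\mathcal X^n,\mathcal Y^n$. If $f(X,Y)$ can be decoded from $(\varphi_1(X),\varphi_2(Y))$ with error $\varepsilon$, then $(X,Y)$ can be decoded from the same two messages with error at most*
$$C\varepsilon,\qquad C=1+\frac{2(|\mathcal X|+|\mathcal Y|)}{q^3}.$$

The encoders do not change, so codeword lengths never enter the argument. There is no pairing, ball counting, typical set, binning or extra message.

Section 3 is the complete proof of (i). Section 4 proves (ii) without using the theorem of [3]. Section 5 and the appendix recover the other converse theorems of [5], and are not needed for the Main Theorem.

Two ingredients are borrowed. Guessing by sampling from the posterior is a standard device (see [8]); a different resampling, conditional on the function value, appears in [7]. The code in Section 4 is the linear code of Körner and Marton [4], which [3] also uses. The new observation is that the joint law of the source and a posterior sample is again smooth in $y$.

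## 3. Proof of part (i)

**Lemma 2.** *Let $P$ be $q$-smooth in $y$, let $f$ be sensitive given $y$, and let $\varphi$ be any map on $\mathcal X^n$. If $f(X,Y)$ can be decoded from $(\varphi(X),Y)$ with error $\varepsilon$, then $X$ can be decoded from $(\varphi(X),Y)$ with error at most $2|\mathcal Y|\varepsilon/q^3$.*

*Proof.* Discard the words $x$ of probability zero. By smoothness, all remaining $P(x,y)$ are positive. Put $P_\varphi(m,y)=\sum_{x:\varphi(x)=m}P(x,y)$.

Given $(\varphi(X),Y)$, guess $X$ by drawing a fresh sample $X'$ from its conditional distribution. Then $\varphi(X')=\varphi(X)$, and for $\varphi(x)=\varphi(x')=m$,
$$\Pr\{X=x,\ X'=x',\ Y=y\}=\frac{P(x,y)\,P(x',y)}{P_\varphi(m,y)}.\tag{1}$$

The pairs $(X,Y)$ and $(X',Y)$ both have law $P$, and the decoder for $f$ gives the same answer on both. Hence
$$\Pr\{f(X,Y)\ne f(X',Y)\}\le2\varepsilon.\tag{2}$$

Now fix $x\ne x'$ with $\varphi(x)=\varphi(x')$, and choose one coordinate $i$ with $x_i\ne x'_i$. Partition $\mathcal Y^n$ into *lines*, each consisting of $|\mathcal Y|$ words that agree outside coordinate $i$. By sensitivity, every line contains a word $y$ with $f(x,y)\ne f(x',y)$.

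Between any two words of a line, each of the three terms on the right of (1) changes by a factor in $[q,1/q]$. For the denominator, this follows by summing the smoothness inequality. So every word carries at least a fraction $q^3/|\mathcal Y|$ of the total weight (1) of its line. Summing over the lines, and then over $x\ne x'$, gives
$$\Pr\{f(X,Y)\ne f(X',Y)\}\ge\frac{q^3}{|\mathcal Y|}\Pr\{X\ne X'\}.\tag{3}$$

By (2) and (3), the guess $X'$ is wrong with probability at most $2|\mathcal Y|\varepsilon/q^3$. The deterministic decoder that outputs the most likely value of $X$ given $(\varphi(X),Y)$ does at least as well. ∎

*Proof of Theorem 1.* Let $\psi$ be the given decoder. Its input can be computed from $(\varphi_1(X),Y)$, and also from $(X,\varphi_2(Y))$. So Lemma 2 and its mirror image give decoders $g_1$ for $X$ and $g_2$ for $Y$. Let $G$ be the set of pairs $(x,y)$ on which all three decoders are correct:
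$$\psi(\varphi_1(x),\varphi_2(y))=f(x,y),\qquad g_1(\varphi_1(x),y)=x,\qquad g_2(x,\varphi_2(y))=y.$$
By the union bound, $P(G)\ge1-C\varepsilon$.

Suppose $(x,y),(x',y')\in G$ produce the same two messages. The first equation gives $f(x,y)=f(x',y')$, so $y=y'$ or $x=x'$ by joint sensitivity. If $y=y'$, the second equation gives $x=x'$. If $x=x'$, the third gives $y=y'$.

Thus at most one point of $G$ is consistent with any two messages. The decoder that outputs this point is correct on all of $G$. ∎

*Proof of (i).* Take a sequence of codes for $(f_n)$ with errors $\varepsilon_n\to0$. By Theorem 1, replacing only the decoders gives Slepian–Wolf codes with errors at most $C\varepsilon_n\to0$. So $\mathcal R(f)\subseteq\mathcal R_{\rm SW}$, for fixed and variable length alike. For the reverse inclusion, apply $f_n$ to the decoded pair. ∎

## 4. Proof of part (ii)

Let $(f_n)$ be symbol-wise and not totally sensitive. We find a sum that determines $f_k$ but confuses two inputs, and then concentrate the source on those inputs.

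**The sum.** For $a\in\mathcal X^k$ and $b\in\mathcal Y^k$, let
$$e(a,b)=(\delta_a,\delta_b)\in\mathbb F_3^{\mathcal X^k}\times\mathbb F_3^{\mathcal Y^k},$$
where $\delta_a,\delta_b$ are standard basis vectors. Over $\mathbb F_3$, a nonzero difference $\delta_a-\delta_{a'}$ determines both $a$ and $a'$.

We claim that there are $k\geq 1$ and distinct pairs $(u,v),(u',v')\in\mathcal X^k\times\mathcal Y^k$ such that, with $w=e(u,v)-e(u',v')$,
$$e(a,b)-e(a',b')=w\quad\Longrightarrow\quad f_k(a,b)=f_k(a',b').\tag{4}$$
Up to exchanging $x$ and $y$, there are two cases.

- *Some $f_k$ is not jointly sensitive.* Choose $u\ne u'$ and $v\ne v'$ with $f_k(u,v)=f_k(u',v')$. The premise of (4) forces $(a,b)=(u,v)$ and $(a',b')=(u',v')$, so (4) holds.
- *Some $f_j$ is not sensitive given $y$.* Reading coordinate $i$ of a violation gives letters $u\ne u'$ with $f_1(u,\cdot)=f_1(u',\cdot)$. Take $k=1$ and any $v=v'$. The premise of (4) forces $a=u$, $a'=u'$ and $b=b'$, so (4) holds.

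Let $L$ be the quotient of the vector space by $\{0,w,-w\}$. Let $\alpha(a),\beta(b)\in L$ be the classes of $(\delta_a,0)$ and $(0,\delta_b)$. Since $e$ is injective, (4) shows that $\alpha(a)+\beta(b)$ determines $f_k(a,b)$. This sum takes the same value $s_0$ at $(u,v)$ and $(u',v')$.

**The source.** Fix $0<\eta<1/4$ and put
$$Q=(1-\eta)\,\mathrm{Unif}\{(u,v),(u',v')\}+\eta\,\mathrm{Unif}(\mathcal X^k\times\mathcal Y^k).$$
Let $(X,Y)$ consist of $m=\lfloor n/k\rfloor$ independent blocks $(U_j,V_j)\sim Q$, followed by $n-km$ independent uniform letter pairs. This source is smooth with $q=\min Q>0$.

Every value of $Q$ is at most $1/2$, so $H(X,Y)\ge m$. For a Slepian–Wolf code with error $\varepsilon_n$, the entropy bound for prefix codes and Fano's inequality give
$$\mathbb E|\varphi_1(X)|+\mathbb E|\varphi_2(Y)|\ \ge\ H(X,Y)-1-\varepsilon_n n\log(|\mathcal X||\mathcal Y|).\tag{5}$$
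Hence $R_1+R_2\ge1/k$ throughout both Slepian–Wolf regions.

**The code.** Put $A=(\alpha(U_j))_{j\le m}$ and $B=(\beta(V_j))_{j\le m}$. The entries of $A+B$ are i.i.d., and each equals $s_0$ with probability at least $1-\eta$. Let $S\subseteq L^m$ be the set of vectors with at most $2\eta m$ entries different from $s_0$. Then $\Pr\{A+B\in S\}\to1$ by the law of large numbers. Also,
$$|S|\le2^{m\gamma},\qquad\gamma=h(2\eta)+2\eta\log|L|,$$
where $h$ is the binary entropy.

Let $\ell$ be least with $3^\ell\ge|S|^2$. A uniformly random linear map $\Lambda:L^m\to\mathbb F_3^\ell$ identifies two given distinct vectors with probability $3^{-\ell}$. There are fewer than $|S|^2$ such pairs in $S$, so some $\Lambda$ is injective on $S$.

The encoders send $\Lambda A$ and $\Lambda B$, together with their leftover letters. Each uses a fixed length of at most $2m\gamma+O(1)$ bits. The decoder adds the two vectors to get $\Lambda(A+B)$. Whenever $A+B\in S$, it recovers $A+B$ and hence $f_n(X,Y)$.

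So $(2\gamma/k,2\gamma/k)\in\mathcal R^{\rm fl}(f)\subseteq\mathcal R^{\rm vl}(f)$. For small $\eta$ we have $4\gamma<1$, and this pair lies in neither Slepian–Wolf region. ∎

## 5. Further consequences

**Full side information** [5, Theorems 5 and 6]. Suppose the source is smooth in $y$, the functions are sensitive given $y$, and the decoder knows $Y$. By Lemma 2, computing $f_n$ and recovering $X$ require the same rate, for both fixed and variable length. For positive i.i.d. sources this is the Ahlswede–Csiszár theorem.

**Error exponents and moderate deviations.** Impose any constraint on the encoders. Let $\varepsilon_n^*(f)$ and $\varepsilon_n^*(\mathrm{id})$ be the least errors for computing $f_n$ and for recovering the source under that constraint. Under the hypotheses of (i), Theorem 1 gives
$$\varepsilon_n^*(f)\le\varepsilon_n^*(\mathrm{id})\le C\,\varepsilon_n^*(f).$$
With full side information, Lemma 2 gives the same inequalities under its weaker hypotheses. So the two problems have the same error exponent on every scale $a_n\to\infty$. The case $a_n=n^{1-2t}$, $0<t<1/2$, with an i.i.d. source and full side information is [5, Theorem 10].

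**Without joint sensitivity** [5, Theorem 8]. Let the source be smooth, and let each $f_n$ be sensitive given $x$ and given $y$. Let $J_n$ be the largest size of a set of pairs $(x,y)$ with a common value of $f_n$, any two of which differ in both components. Suppose $\limsup\frac1n\log J_n\le r$. Then, for either type of code and every $\lambda\in[0,1]$,
$$(R_1,R_2)\in\mathcal R(f)\quad\Longrightarrow\quad(R_1+\lambda r,\ R_2+(1-\lambda)r)\in\mathcal R_{\rm SW}.$$

To see this, define $G$ as in Section 3. Distinct points of $G$ with the same messages have the same function value and differ in both components. So at most $J_n$ points of $G$ share their messages.

Append independent, uniformly random hashes of $x$ and of $y$, of lengths $\lceil\lambda\log(nJ_n)\rceil$ and $\lceil(1-\lambda)\log(nJ_n)\rceil$. A given point of $G$ now shares its messages with another point of $G$ with probability at most $1/n$. Some choice of hashes therefore gives error at most $C\varepsilon_n+1/n$. The individual rate bounds in [5, Theorem 8] are the side-information bounds above.

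## Appendix. Weakly smooth sources

Theorem 7 of [5] is a variant with a weaker condition on the source and a stronger one on the function. Call $\hat y$ an *$i$-neighbour* of $y$ if they differ exactly in coordinate $i$.

- $P$ is *weakly $q$-smooth in $y$* if, whenever $x_i\ne x'_i$ and $P(x,y)P(x',y)>0$, some $i$-neighbour $\hat y$ has both $P(x,\hat y)\ge qP(x,y)$ and $P(x',\hat y)\ge qP(x',y)$.
- $f$ is *highly sensitive given $y$* if, whenever $x_i\ne x_i'$ and $f(x,y)=f(x',y)$, every $i$-neighbour $\hat y$ has $f(x,\hat y)\ne f(x',\hat y)$.

The variant says that the Main Theorem and the side-information result hold with these notions, and their mirror images, in place of smoothness and sensitivity. The denominator in (1) is no longer controlled, so we replace Lemma 2. The replacement uses the error charging of [2, 5] and a short extra message, as in [6].

**Lemma 3.** *Assume the two conditions above, and suppose $f(X,Y)$ can be decoded from $(\varphi(X),Y)$ with error $\varepsilon$. Put $t=\lfloor n\sqrt\varepsilon\rfloor$. There is a map $c$ on $\mathcal X^n$ with at most $\binom nt|\mathcal X|^t$ values such that $X$ can be decoded from $(\varphi(X),c(X),Y)$ with error at most $\varepsilon+2|\mathcal Y|\sqrt\varepsilon/q$.*

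*Proof.* Let $N(x,y)$ count the neighbours $\hat y$ of $y$ such that the decoder errs at $(x,\hat y)$ and $P(x,\hat y)\ge qP(x,y)$. Each error is counted from at most $n|\mathcal Y|$ words $y$, so $\mathbb EN\le n|\mathcal Y|\varepsilon/q$.

Call $(x,y)$ *good* if $P(x,y)>0$, the decoder is correct there, and $2N(x,y)\le t$. Since $t+1>n\sqrt\varepsilon$, Markov's inequality shows that the other points have total probability at most $\varepsilon+2|\mathcal Y|\sqrt\varepsilon/q$.

Let $(x,y)$ and $(x',y)$ be good with $\varphi(x)=\varphi(x')$, so that $f(x,y)=f(x',y)$. For each $i$ with $x_i\ne x'_i$, take the $i$-neighbour $\hat y$ given by weak smoothness. The function differs at $(x,\hat y)$ and $(x',\hat y)$, so the decoder errs at one of them. Hence $x$ and $x'$ differ in at most $N(x,y)+N(x',y)\le t$ coordinates.

A Hamming ball of radius $t$ has at most $\binom nt|\mathcal X|^t$ points. Greedy colouring with that many colours gives a map $c$ that separates distinct words within distance $t$. Then $(\varphi(x),c(x),y)$ determines $x$ among good points. ∎

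When $\varepsilon_n\to0$, the colour costs $o(n)$ bits, which proves the side-information statement. For (i), append a colour to each encoder and repeat the proof of Theorem 1, using Lemma 3 to obtain $g_1$ and $g_2$.

For (ii), suppose first that joint sensitivity fails. Then both alphabets have at least two letters, so the smooth source of Section 4 is also weakly smooth.

Otherwise high sensitivity fails, say given $y$. Then there are letters $u\ne u'$ and $v\ne v'$ with $f_1(u,b)=f_1(u',b)$ for $b\in\{v,v'\}$. The uniform source on $\{u,u'\}^n\times\{v,v'\}^n$ is weakly smooth, and on it $f_n$ depends only on $y$. So the rates $(0,1)$ suffice to compute $f_n$, while by (5) recovering the source requires sum rate at least $2$.
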